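# Two Hilbert space proofs of Cassese's Doob–Meyer and Bichteler–Dellacherie theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main results of Cassese's *Finitely additive supermartingales* are a Doob–Meyer decomposition and a Bichteler–Dellacherie theorem with no probability given in advance. We obtain the first from the Riesz representation theorem in $L^2$. We obtain the second, in a sharper form, from the point of least norm of one convex set. We also correct a right-continuity claim in the first theorem. No result of the original paper is used.

## 1. Statements

Let $(\mathcal A_t)_{t\ge0}$ be an increasing family of algebras on a nonempty set $\Omega$. Put $\mathcal A=\bigcup_t\mathcal A_t$, $\mathcal F_t=\sigma(\mathcal A_t)$ and $\mathcal F=\sigma(\mathcal A)$. The filtration need not be complete or right-continuous. Probabilities are countably additive unless stated otherwise.

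### The Doob–Meyer theorem

A *finitely additive supermartingale* $\xi$ is a family of finitely additive set functions $\xi_t$ on $\mathcal A_t$, uniformly bounded in variation, with $\xi_t(F)\ge\xi_u(F)$ for $t\le u$ and $F\in\mathcal A_t$. Put $\xi_\infty(F)=\lim_t\xi_t(F)$ for $F\in\mathcal A$.

A *Doléans measure* of $\xi$ is a bounded, positive, finitely additive $x$ on all subsets of $\Omega\times[0,\infty)$ such that
$$\xi_t(F)=\xi_\infty(F)+x(F\times(t,\infty)),\qquad F\in\mathcal A_t. \tag{1}$$
In particular $x(\Omega\times(t,\infty))\to0$ as $t\to\infty$.

Following [C1], $\xi$ is *uniformly countably additive* if $\xi_\infty$ is countably additive and, for some Doléans measure $x$, the marginal $\rho(F)=x(F\times[0,\infty))$ is countably additive on $\mathcal F$. In that case $\xi_\infty$ and $\xi_t$ extend uniquely to signed measures on $\mathcal F$ and $\mathcal F_t$. We identify them with these extensions.

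Given a probability $P$, an *increasing process* is a family of random variables with $0=A_0\le A_s\le A_t$ a.s. for $s\le t$, and $\sup_tEA_t<\infty$. It need not be adapted. Its $L^1$ limit is $A_\infty$.

The *predictable* σ-algebra on $\Omega\times(0,\infty)$ is generated by the sets $F\times(s,t]$ with $F\in\mathcal F_s$. For $b\in L^\infty(P)$, write $b^-$ for the process of left limits of the martingale $E[b\mid\mathcal F_t]$.

**Theorem A** ([C1, Theorem 4]). *A finitely additive supermartingale $\xi$ is uniformly countably additive if and only if there are a probability $P$ on $\mathcal F$, a variable $M\in L^1(P)$ and an adapted increasing process $A$ such that*
$$\xi_t(F)=E[1_F(M-A_t)]\qquad(t\ge0,\ F\in\mathcal F_t), \tag{2}$$
*and $A$ is natural:*
$$E\Big[b\int h\,dA\Big]=E\int b^-h\,dA\qquad(b\in L^\infty(P),\ h\text{ bounded predictable}). \tag{3}$$
*The process $A$ is right-continuous in mean exactly when $t\mapsto\xi_t(\Omega)$ is right-continuous.*

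The last sentence is a necessary correction, since [C1] asserts right-continuity in mean unconditionally. Equation (2) forces $EA_t=\xi_0(\Omega)-\xi_t(\Omega)$. So a one-point space with $\xi_t(\Omega)=1_{[0,1]}(t)$ is a counterexample to that assertion. We prove all the other assertions for every $\xi$.

### The Bichteler–Dellacherie theorem

Let $f$ be a real process adapted to $(\mathcal F_t)$. Suppose $f^*=\sup_t|f_t|$ is $\mathcal F$-measurable; here $\mathcal F$ may be enlarged. Let $K$ be the convex set of sums
$$k=\sum_{i<N}h_i(f_{t_{i+1}}-f_{t_i}),\qquad t_0<\dots<t_N, \tag{4}$$
where $h_i$ is $\mathcal A_{t_i}$-simple and $|h_i|\le1$. An integrable adapted process $Y$ is a *quasimartingale* if
$$\operatorname{MV}(Y):=\sup_{t_0<\dots<t_N}\sum_{i<N}E\big|E[Y_{t_{i+1}}-Y_{t_i}\mid\mathcal F_{t_i}]\big|<\infty.$$

Assumption 1 of [C1] concerns a number $\lambda_0>0$ and a family $\mathcal U$ of subsets of $\Omega$. It implies:

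**(H)** *On each $U\in\mathcal U$ the function $f^*$ is bounded, and no $k\in K$ satisfies $k\ge\lambda_0$ throughout $U$.*

Indeed, that assumption requires $U\subset\{f^*<n\}$ for some $n$. It also forbids $k-b=\lambda_0$ on $U$ for bounded measurable $b\ge0$. Take $b=(k-\lambda_0)^+1_{\{f^*<n\}}$.

**Theorem B** ([C1, Theorem 5], sharpened). *Assume (H).*

1. *There are a probability $P$ and a nonnegative $P$-supermartingale $X$ such that $Xf$ is a $P$-quasimartingale.*
2. *Let $Q$ be a probability with $Q(f^*<\infty)=1$, and let $\eta>0$. Suppose that every set $F\cap\{f^*<n\}$, $F\in\mathcal F$, of $Q$-measure at least $\eta$ belongs to $\mathcal U$. Then one can take $P=Q$ and $X$ a uniformly integrable martingale with $Q(X_\infty=0)\le\eta$.*

In part 2, [C1] obtains, for each $\delta>\eta$, some $P$ and a supermartingale $X$ with $P(X_\infty=0)<\delta$.

## 2. Earlier proofs and what is new

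**Theorem A.** The original proof builds a finitely additive conditional expectation and an integral. It then uses the theorems of Dini and Daniell, dyadic approximations of $A$, and the Vitali–Hahn–Saks theorem. Cassese's later versions [C2, C3] take Banach limits over partitions. They express naturality through those limits, for elementary integrands.

In the classical setting, the short proofs of Rao [Ra], Beiglböck–Schachermayer–Veliyev [BSV] and, for compensators, Sokol [So] construct discrete Doob decompositions. They bound these uniformly and extract a limit by weak compactness or convex combinations. The last two produce a predictable process, and naturality then needs a further argument (see [Si]). Matsunaga [Ma] gives a nonstandard proof.

We define $A_t$ directly as the vector representing one linear functional, in (7) below. That formula is not new. It is the classical identity for the dual predictable projection ([Do], [DM, Chapter VI]), whose usual construction rests on the projection and section theorems. The simplification is that this formula alone proves Theorem A. Since we may choose $P$, we can make the data bounded, and the functional is then continuous on $L^2$. No approximating decompositions, uniform integrability, stopping times or section theorems are needed. Like [C1], we assert naturality and do not address predictability of $A$.

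**Theorem B.** The original proof uses finitely additive separation, a decomposition of Yosida–Hewitt type, Doléans measures, Sion's minimax theorem, Komlós's theorem and Egorov's theorem. The standard classical change of measure uses Yan's argument [Ya], which is separation followed by exhaustion. The elementary proof of Beiglböck–Siorpaes [BS] uses stopping times, Mazur's lemma and Egorov's theorem, and assumes càdlàg paths.

We replace these steps by one nearest point (Lemma 2). It gives the density and the size of its support at once. Obtaining a density from a first-order condition is a familiar idea in arbitrage theory [Ro], but I do not know an earlier source for this proof.

Besides basic measure theory, Hilbert space geometry and the Hahn–Banach theorem, we use only the following facts about martingales [DM, Chapters V–VI]. Let $b\in L^\infty$ and $b_q=E[b\mid\mathcal F_q]$ for dyadic $q\ge0$.

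- Almost surely, $\lim_{q\uparrow t,\,q<t}b_q$ exists for all $t>0$. For each fixed $t$ it equals $E[b\mid\mathcal F_{t-}]$ a.s., where $\mathcal F_{t-}=\sigma(\bigcup_{s<t}\mathcal F_s)$.
- Doob's inequality holds: $\|\sup_q|b_q|\|_2\le2\|b\|_2$.

Neither requires the usual conditions. The existence of left limits is already needed to state (3).

## 3. Proof of Theorem A

### 3.1. Conventions

Suppose an increasing process $A$ is right-continuous in mean. Then $\inf_{q>t}A_q$, over dyadic $q$, dominates $A_t$ a.s. and has the same mean. It is therefore a modification of $A$ with a.s. increasing, right-continuous paths. By $\int h\,dA$ we mean the Stieltjes integral over $(0,\infty)$ for this modification.

Choose the $b_q$ to be $\mathcal F_q$-measurable and bounded by $\|b\|_\infty$. A predictable version of $b^-$ is
$$b^-=\limsup_n\sum_{j\ge0}b_{j2^{-n}}1_{(j2^{-n},(j+1)2^{-n}]}.$$
Up to a null set of paths, $b\mapsto b^-$ is linear and positive, $1^-=1$, and
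$$b^-=(E[b\mid\mathcal F_t])^-\ \text{ on }(0,t],\qquad (1_Fb)^-=1_Fb^-\ \text{ on }(t,\infty)\quad(F\in\mathcal F_t). \tag{5}$$
Each property follows from the corresponding property of the countably many $b_q$.

### 3.2. The construction

**Lemma 1.** *Let $B$ be an increasing process, right-continuous in mean, with $B_\infty\le c$ for a constant $c$. There is an adapted increasing process $A$, right-continuous in mean, such that*
$$E\Big[b\int h\,dA\Big]=E\int b^-h\,dB \tag{6}$$
*for all $b\in L^\infty$ and all bounded predictable $h$. This process satisfies (3).*

*Proof.* Doob's inequality gives $|E\int_{(0,t]}b^-\,dB|\le2c\|b\|_2$. By the Riesz representation theorem there is $A_t\in L^2(\mathcal F_t)$ with
$$E[bA_t]=E\int_{(0,t]}b^-\,dB \tag{7}$$
for all bounded $\mathcal F_t$-measurable $b$. By (5), neither side changes when $b$ is replaced by $E[b\mid\mathcal F_t]$. So (7) holds for all $b\in L^\infty$.

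Taking $b\ge0$ shows that $0=A_0\le A_s\le A_t$ a.s. for $s\le t$. Taking $b=1$ gives $EA_t=EB_t$. Thus $A$ is an increasing process, right-continuous in mean.

For $h=1_{F\times(s,t]}$ with $F\in\mathcal F_s$, equations (7) and (5) give
$$E[b1_F(A_t-A_s)]=E\int_{(s,t]}(1_Fb)^-\,dB=E\int b^-h\,dB.$$
The monotone class theorem yields (6).

With $b=1$, (6) says that $E\int h\,dA=E\int h\,dB$. Apply this to the predictable process $b^-h$ and compare with (6). This gives (3). ∎

### 3.3. The decomposition

Let $\xi$ be uniformly countably additive, with $x$ and $\rho$ as in the definition. Choose a probability $P$ and a constant $c$ with
$$|\xi_\infty|+\rho\le cP.$$
To do so, normalize the left side, or take any $P$ if it vanishes.

The set function $F\mapsto x(F\times(0,t])$ on $\mathcal F$ lies between $0$ and $cP$. It is therefore a measure, with a density $B_t\in[0,c]$. These densities form an increasing process, and (1) becomes
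$$\xi_t(F)=\xi_\infty(F)+E[1_F(B_\infty-B_t)],\qquad F\in\mathcal F_t.$$

Suppose $t\mapsto\xi_t(\Omega)$ is right-continuous. Then Lemma 1 applies to $B$ and gives a natural process $A$. Taking $b=1$ and $h=1_{F\times(t,\infty)}$ in (6) gives
$$E[1_F(A_\infty-A_t)]=E[1_F(B_\infty-B_t)],\qquad F\in\mathcal F_t. \tag{8}$$
Hence (2) holds with $M=d\xi_\infty/dP+A_\infty$.

This proves the direct implication of [C1, Theorem 4] in every case where it is true as printed.

### 3.4. Right jumps

For general $\xi$, let $D$ be the countable set of times at which $t\mapsto EB_t$ is not right-continuous. For $d\in D$ put
$$J_d=\lim_nB_{d+1/n}-B_d,\qquad a_d=E[J_d\mid\mathcal F_d].$$
The process $B'_t=B_t-\sum_{d<t}J_d$ is increasing, because $\sum_{s\le d<t}J_d\le B_t-B_s$ a.s. Its mean is right-continuous, because the right jumps have been removed. Let $A'$ be given by Lemma 1 for $B'$, and set
$$A_t=A'_t+\sum_{d<t}a_d.$$
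This is an adapted increasing process. For $F\in\mathcal F_t$ and $d\ge t$ we have $E[1_Fa_d]=E[1_FJ_d]$. So (8) holds, and hence so does (2).

The integral in (3) must give $(s,t]$ the mass $A_t-A_s$, so the mass $a_d$ sits immediately to the right of $d$. As in [C1, §5], such an integral is only finitely additive in time. For bounded jointly measurable $H$, define
$$\int H\,dA=\int H\,dA'+\sum_{d\in D}a_dH_{d+}.$$
Here $H_{d+}$ is the weak $L^2$ limit of $H_{d+1/n}$ along a fixed free ultrafilter. It is the ordinary right limit whenever that exists. This integral is positive and linear, and it sends $1_{F\times(s,t]}$ to $1_F(A_t-A_s)$ for every $F\in\mathcal F$.

If $h$ is bounded and predictable and $u>d$, then $a_dh_u$ is $\mathcal F_{u-}$-measurable. Therefore
$$E[b\,a_dh_u]=E[a_d\,b^-_uh_u].$$
Take the limit along $u=d+1/n$, sum over $d$, and add (3) for $A'$. This gives (3) for $A$.

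### 3.5. The converse

We first show that *every finitely additive supermartingale has a Doléans measure with no mass at time $0$*. This also reproves the nontrivial half of [C1, Theorem 2].

On $\Omega\times(0,\infty)$ consider the functions $h=\sum_{i<N}h_i1_{(t_i,t_{i+1}]}$, where $0=t_0<\dots<t_N=\infty$ and $h_i$ is $\mathcal A_{t_i}$-simple. Put
$$L(h)=\sum_{i<N}\big(\xi_{t_i}(h_i)-\xi_{t_{i+1}}(h_i)\big).$$
Inserting a partition point does not change the sum, so $L$ is well defined and linear. It is positive by the supermartingale inequality, so $L(h)\le L(1)\sup h$. By Hahn–Banach, $L$ extends to all bounded functions with the same bound, which makes the extension positive. Then $x(H)=L(1_H)$ satisfies (1).

Now assume (2). Apply this fact to $\xi'_t=(M-A_t)P$, a finitely additive supermartingale for the constant filtration $\mathcal F$. Its limit $(M-A_\infty)P$ is countably additive and extends $\xi_\infty$. The resulting $x$ is also a Doléans measure of $\xi$, and its marginal is $\xi'_0-\xi'_\infty=A_\infty P$. So $\xi$ is uniformly countably additive. ∎

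## 4. Proof of Theorem B

**Lemma 2.** *Let $Q$ be a probability and $W\ge1$ an a.s. finite random variable. Let $K$ be a nonempty convex set of random variables such that, for each $k\in K$, the ratio $k/W$ is bounded and $Q(k\ge\lambda_0)\le\eta$. Then for every $\lambda>\lambda_0$ there is $Z\ge0$ with*
$$E_Q[ZW]<\infty,\qquad Q(Z=0)\le\eta,\qquad E_Q[Zk]\le\lambda E_QZ\quad(k\in K).$$

*Proof.* Work in the Hilbert space $L^2(W^{-2}Q)$, which contains $K$, $W$ and the constants. Let $g$ be the point of least norm in the closure of the convex set
$$C=\{y:\ y\ge\lambda-k\ \text{ a.s. for some }k\in K\}.$$
The closure is stable under $y\mapsto y^+$, so $g\ge0$.

Every $y\in C$ satisfies $Q(y<\lambda-\lambda_0)\le\eta$. Some sequence in $C$ converges to $g$ a.s., so by Fatou's lemma $Q(g<\lambda-\lambda_0)\le\eta$.

Minimality gives $\langle g,y-g\rangle\ge0$ for $y\in C$. In particular $\langle g,\lambda-k\rangle\ge0$ for $k\in K$. Since also $\langle g,W\rangle<\infty$, the variable $Z=gW^{-2}$ has all three properties. ∎

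**Proof of part 2.** Every $k\in K$ satisfies $Q(k\ge\lambda_0)\le\eta$. Otherwise $\{k\ge\lambda_0\}\cap\{f^*<n\}$ would belong to $\mathcal U$ for large $n$, contrary to (H).

Apply Lemma 2 with $W=1+f^*$ and any $\lambda>\lambda_0$. Put $X_t=E_Q[Z\mid\mathcal F_t]$. Since $Z=0$ a.s. on $\{X_\infty=0\}$, we have $Q(X_\infty=0)\le\eta$.

The process $Y_t=X_tf_t=E_Q[Zf_t\mid\mathcal F_t]$ is bounded in $L^1$. For $k$ as in (4),
$$\sum_{i<N}E_Q[h_i(Y_{t_{i+1}}-Y_{t_i})]=E_Q[Zk]\le\lambda E_QZ.$$
Every set in $\mathcal F_{t_i}$ can be approximated in $Q$-measure by sets in $\mathcal A_{t_i}$. We may therefore let $h_i$ tend in measure to the sign of $E_Q[Y_{t_{i+1}}-Y_{t_i}\mid\mathcal F_{t_i}]$. This gives
$$\operatorname{MV}(Xf)\le\lambda E_QZ.$$
If $\infty$ is admitted as a time, the same proof works with $W=1+f^*+|f_\infty|$. ∎

**Part 1** holds with $X=0$, and under its hypotheses alone one cannot prevent $X$ from vanishing. To see this, let $\Omega=\{1,2,\dots\}$, $\mathcal A_t=2^\Omega$, $\mathcal U=\{\Omega\}$, and
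$$f_0=0,\qquad f_t(n)=t\sin(1/t)\,(1-nt)^+.$$
Then $f^*\le1$ and each $k\in K$ vanishes for large $n$, so Assumption 1 of [C1] holds.

Let $(P,X)$ be as in part 1, and let $P(\{n\})>0$. The path $X(n)$ is nonincreasing and $X(n)f(n)$ has bounded variation. If $X_t(n)>0$ for some $t>0$, then $f(n)$ has bounded variation on $[0,t]$, which is false. So $X_t=0$ a.s. for every $t>0$. The content of Theorem B thus lies in part 2.

## 5. A complement

For part 1, the proof in [C1] uses a particular $X$, which may vanish. This choice is not part of the statement, but it too can be justified briefly. As in that proof, we use $\mathcal F_t$-measurable integrands here, that is, we take $\mathcal A_t=\mathcal F_t$.

Fix $U\in\mathcal U$, with $f^*<n$ on $U$. By (H), we can separate $K|_U$ from the open convex set $\{y\in\ell^\infty(U):\inf y>\lambda_0\}$. This gives a finitely additive probability $m$ carried by $U$ with $m(k)\le\lambda_0$ for all $k\in K$.

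For any probability $P$, the finitely additive Lebesgue decomposition [BR, §6.2] gives $m|_{\mathcal F_t}=X_tP+s_t$. Here $X_tP$ is the largest $P$-absolutely continuous measure on $\mathcal F_t$ below $m$. The remainder $s_t\ge0$ satisfies $\inf_{G\in\mathcal F_t}(s_t(G)+P(G^c))=0$.

By maximality, $X$ is a supermartingale and $s_u\ge s_t$ on $\mathcal F_t$ for $u\ge t$. We claim that $\operatorname{MV}(Xf)\le\lambda_0+n$.

Since $X_t=0$ a.s. on $\{|f_t|\ge n\}$, we may truncate $f$ and assume $|f|\le n$. Fix a partition and $\varepsilon>0$. Choose $G_i\in\mathcal F_{t_i}$ with $s_{t_i}(G_i)+P(G_i^c)<\varepsilon$. Put $Y=Xf$, and in (4) take
$$h_i=1_{G_i}\operatorname{sign}E[Y_{t_{i+1}}-Y_{t_i}\mid\mathcal F_{t_i}].$$
Then $\sum_iE[h_i(Y_{t_{i+1}}-Y_{t_i})]$ differs from $m(k)$ by at most
$$n\sum_{i<N}\big(s_{t_{i+1}}(G_i)+s_{t_i}(G_i)\big)\le n\sum_{i<N}\big(s_{t_{i+1}}(\Omega)-s_{t_i}(\Omega)+2\varepsilon\big)\le n(1+2N\varepsilon).$$
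Letting $\varepsilon\to0$ proves the claim.
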